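\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\bc{\mathbb C}
\def\br{\mathbb R}
\def\bz{\mathbb Z}
\def\bC{\mathbf C}
\def\cb{\mathcal B}
\def\ch{\mathcal H}
\def\cl{\mathcal L}
\def\cm{\mathcal M}
\def\cp{\mathcal P}
\def\cq{\mathcal Q}
\def\cR{\mathcal R}
\def\cv{\mathcal V}
\def\cw{\mathcal W}
\def\p{\partial}
\def\la{\lambda}
\def\vt{\vartheta}
\def\er{\eqref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Self-dual Chern--Simons equations with singular sources]
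{Classification of solutions to non-abelian self-dual Chern--Simons
equations with singular sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toda systems are reductions of the non-relativistic self-dual Chern--Simons
equations in which the gauge field is diagonal. In this paper, the finite-charge
solutions of the full equations are classified on any compact Riemann surface
with any number of singular sources. For the group $U(n)$, a loop of monodromy
representations is shown to determine a solution up to finitely many B\"acklund
transformations. For every compact connected group, the charges are quantized
exactly when the holonomies at the sources are rigid. All the solutions are then
given by a formula which extends both the Wronskian formula for Toda systems and
Uhlenbeck's uniton solutions. The rigid cases include the plane with an arbitrary
source at the origin, where we also find the least positive charge.
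\end{abstract}

\maketitle

\section{Introduction}

The elliptic Toda systems enter gauge theory as a special case of the self-dual
equations of non-relativistic non-abelian Chern--Simons theory \cite{DJPT}. One
obtains them by confining the gauge field to a Cartan subalgebra and the matter
field to the simple root spaces. Their solutions on the plane with a singular
source are given by explicit formulas and have quantized masses. We ask what
remains of this when the restriction on the fields is removed, and when the
surface and the sources are arbitrary.

The equations are as follows. Let $X$ be a compact connected Riemann surface, let
$p_1,\dots,p_N\in X$ with $N\geq1$, and let $\tilde X$ be the universal cover of
$X^*=X\setminus\{p_1,\dots,p_N\}$. Let $K\subset U(n)$ be a compact connected
group with Lie algebra $\mathfrak k$. The unknowns are a smooth
$\mathfrak k$-valued one-form $A$ and a smooth $\mathfrak k\otimes\bc$-valued
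$(1,0)$-form $\Psi$ on $X^*$. In a local coordinate $z=x_1+ix_2$, write
$\Psi=\psi\,dz$ and $d+A=D_z\,dz+D_{\bar z}\,d\bar z$. We consider
\begin{equation}\label{cs}
\begin{cases}
D_{\bar z}\psi=0,\qquad [D_z,D_{\bar z}]=[\psi,\psi^\dag],\\[4pt]
\displaystyle Q:=\frac1\pi\int_{X^*}|\psi|^2\,dx<\infty,
\end{cases}
\end{equation}
where $\dag$ is the conjugate transpose and $|\psi|^2=\tr\psi\psi^\dag$. The
number $Q$ is the \emph{charge}. Nothing more is assumed at the $p_j$. We will see
that the holonomy of $A$ on a shrinking circle around $p_j$ approaches a
conjugacy class $C_j\subset K$, and we call $\bC=(C_1,\dots,C_N)$ the
\emph{sources} of the solution.

Let $e_i$ be simple root vectors, with $H_j=[e_j,e_j^\dag]$ and
$[H_j,e_i]=a_{ij}e_i$. For
$$
u_i=\sum_j a_{ij}U_j,\qquad \psi=\sum_i e^{u_i/2}e_i,\qquad
A=\frac12\sum_j(U_{j,z}\,dz-U_{j,\bar z}\,d\bar z)H_j,
$$
the equations \er{cs} become $U_{j,z\bar z}+e^{u_j}=0$. So every solution of the
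Toda system
\begin{equation}\label{toda}
\Delta u_i+4\sum_j a_{ij}e^{u_j}=4\pi\gamma_i\delta_0,\qquad
\int_{\br^2}e^{u_i}\,dx<\infty,\qquad\gamma_i>-1,
\end{equation}
gives a solution of \er{cs} on $\bc^*$. Other restrictions on the fields lead to
the affine and the non-abelian Toda systems. In general, a solution of \er{cs} is
a harmonic map into $K$ with monodromy on both sides and with finite energy
\cite{D,Hi}.

The system \er{toda} was classified for type $A$ by Jost and Wang \cite{JW} when
$\gamma_i=0$, and by Lin, Wei and Ye \cite{LWY} for all $\gamma_i$. Nie \cite{N}
treated the types $B$ and $C$, and the general case is in \cite{LNW1,LMN}. For
three sources, Lin, Nie and Wei \cite{LNW2} solved a class of Toda systems by
hypergeometric functions. The formula that we will extend is the following one,
written as in \cite{N}.

\begin{theorem}[\cite{LWY}]\label{known}
The solutions of \er{toda} of type $A_{n-1}$ are
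$$
e^{-U_m}=|f\wedge f'\wedge\dots\wedge f^{(m-1)}|^2,\qquad f=L\nu .
$$
Here $\nu=(\chi_0z^{\beta_0},\dots,\chi_{n-1}z^{\beta_{n-1}})^t$ has Wronskian $1$
and $\beta_i-\beta_{i-1}=\gamma_i+1$. The matrix $L\in SL(n,\bc)$ is
lower-triangular, has positive diagonal, and commutes with the monodromy of $\nu$.
\end{theorem}

For the full equations \er{cs}, the classification results that we know of have no
sources. On the plane, Dunne \cite{D} deduced from the theorems of Uhlenbeck
\cite{U} and Valli \cite{V} on harmonic two-spheres that all the solutions are
built from unitons and have integral charge. Hitchin \cite{Hi} treated $SU(2)$ on a
torus by spectral curves. For minimal surfaces of higher genus in $SU(2)$, Heller
\cite{He} showed that the isospectral deformations are generated by simple factor
dressing.

To state our results, let $\ell_j\in\pi_1(X^*)$ be a positive loop around $p_j$,
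and put
$$
\cm_K(\bC)=\{\rho:\pi_1(X^*)\to K\mid \rho(\ell_j)\in C_j\text{ for all }j\}
/\text{conjugation by }K .
$$
In analogy with \cite{K}, we call $\bC$ \emph{rigid} if $\cm_K(\bC)$ is finite and
nonempty. Let $e^{2\pi i\theta_{j1}},\dots,e^{2\pi i\theta_{jn}}$ be the eigenvalues
of the matrices in $C_j$, and define
\begin{equation}\label{QC}
\cq(\bC)=\Big\{m-\sum_{j,l}m_{jl}\theta_{jl}\ \Big|\ m\in\bz,\
m_{jl}\in\{0,1,\dots,n\}\Big\}.
\end{equation}
This is a finite union of translates of $\bz$.

For $\rho:\pi_1(X^*)\to U(n)$, let $\cR_\rho$ be the space of meromorphic maps
$f:\tilde X\to\bc^n$ with $f(\ell x)=\rho(\ell)f(x)$ which have regular
singularities. The last condition means that, in a coordinate centered at $p_j$, a
branch of $f$ is $z^{\Theta_j}$ times a meromorphic germ, where $\Theta_j$ is
Hermitian and $e^{2\pi i\Theta_j}=\rho(\ell_j)$. Fix a nonconstant $\zeta$ in the
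function field $\bc(X)$ and write $f'=df/d\zeta$. Given polynomials
$f_1,\dots,f_m\in\cR_\rho[\la]$ in a new variable $\la$, put
\begin{equation}\label{span}
\cw=\operatorname{span}_{\bc(X)}\big\{\la^jf_a^{(i)}\bmod\la^n\ \big|\
0\leq i\leq j<n,\ 1\leq a\leq m\big\}.
\end{equation}
Choose a basis $w_1,\dots,w_k$ of $\cw$, and regard each $w_a$ as a function with
values in $\bc^{n^2}$ by listing its coefficients. Our main theorem follows from
Propositions \ref{construct}, \ref{all of them} and \ref{interval}.

\begin{theorem}\label{main}
Let $X^*$, $K$ and $\bC$ be arbitrary.

{\rm(i)} If $\cm_K(\bC)$ is empty, then \er{cs} has no solution with sources $\bC$.

{\rm(ii)} If $\bC$ is rigid, then every solution with sources $\bC$ is obtained, up
to a $U(n)$ gauge transformation, by a Gram--Schmidt procedure from a space
\er{span} with $[\rho]\in\cm_K(\bC)$. It satisfies
\begin{equation}\label{formula}
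|\psi|^2=\p_z\p_{\bar z}\log|w_1\wedge\dots\wedge w_k|^2,\qquad
Q=-\sum_{p\in X}\ord_p(w_1\wedge\dots\wedge w_k)\in\cq(\bC).
\end{equation}
For $K=U(n)$, every such $\rho$ and every choice of the $f_a$ gives a solution with
sources $\bC$.

{\rm(iii)} If $\cm_K(\bC)$ is infinite, then for some $\varepsilon>0$ every number
in $[0,\varepsilon]$ is the charge of a solution with sources $\bC$. In particular,
the conclusion of {\rm(ii)} fails.
\end{theorem}

Here $\ord_p\sigma$ is the real number $s$ for which $|\sigma|$ is comparable to
$|z|^s$ near $p$. Proposition \ref{all of them} also decides when two sets of data
give the same solution. The plane with one source is always rigid, and there the
result reads as follows.

\begin{corollary}\label{plane}
Let $X^*=\bc^*$ and $K=U(n)$ with $n\geq2$. Let the source at $0$ be the class of
$e^{2\pi i\Theta}$, where $\Theta=\diag(\theta_1,\dots,\theta_n)$. Then the
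solutions of \er{cs} are exactly those obtained from $f_a=z^\Theta r_a(z,\la)$,
where the vectors $r_a$ are rational in $z$ and polynomial in $\la$. The least
positive charge is the least positive number of the form
$$
\theta_j-\theta_l+m,\qquad j\neq l,\quad m\in\bz .
$$
\end{corollary}

The solutions in Theorem \ref{known} correspond to the single generator
$f_1=L\nu$, which does not depend on $\la$.

Theorem \ref{main}(ii) rests on a classification that holds for all sources. The
differential equations in \er{cs} say that
\begin{equation}\label{family}
\nabla^\la=d+A_\la,\qquad A_\la=A+\la^{-1}\Psi-\la\Psi^\dag,
\end{equation}
is flat for every $\la\in\bc^*$. For $\la$ in the unit circle $S^1$, its monodromy
$\rho_\la$ takes values in $K$. We call $\la\mapsto[\rho_\la]$ the \emph{monodromy
loop} of the solution.

\begin{theorem}\label{loop}
For two solutions of \er{cs} on $X^*$ with $K=U(n)$, the following are equivalent.

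{\rm(a)} $\rho_\la$ and $\rho'_\la$ are conjugate for infinitely many $\la\in S^1$.

{\rm(b)} The two monodromy loops are equal.

{\rm(c)} Up to a gauge transformation, the two solutions are joined by a finite
chain of B\"acklund transformations (Definition \ref{backlund}), all of whose
members have finite charge.

When these hold, $Q'-Q\in\bz+\sum_{j,l}\bz\,\theta_{jl}$.
\end{theorem}

Several of our tools come from the theory of harmonic two-spheres. The B\"acklund
transformations, and the use of an elliptic equation which does not involve $\la$,
are due to Uhlenbeck \cite{U}. The Grassmannian model and its normalization are
due to Segal \cite{Se}, and for trivial $\rho$ the spaces \er{span} appear in
\cite{G}; see also \cite{FSW}. We apply Uhlenbeck's elliptic equation to the
homomorphisms between two solutions on the open surface $X^*$. This gives an
intertwiner which is polynomial in $\la$ but not unitary. Witt's theorem on sums
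of two squares then makes it unitary while keeping it rational, with no assumption
of irreducibility on the $\rho_\la$. Theorem \ref{main}(ii) can be viewed as an
analogue for compact targets of Simpson's theorem \cite{Si} that rigid local
systems underlie variations of Hodge structure.

The plan of the paper is the following. Section \ref{source} studies a solution
near a source. Section \ref{rational} constructs the rational intertwiner, and
Section \ref{reduction} factors it and proves Theorem \ref{loop}. In Section
\ref{constant} we find all the solutions with constant monodromy loop. In Section
\ref{charges} we study the charges and finish the proofs of Theorem \ref{main} and
Corollary \ref{plane}. Two examples are worked out in the appendices.

\begin{remark}
For non-rigid sources we do not determine which monodromy loops occur. For
$K\neq U(n)$, Theorem \ref{main}(ii) locates the $K$-solutions among the explicit
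$U(n)$-solutions, and we do not describe the conditions on the $f_a$ that single
them out. Also, the class $C_j$ does not see the integer parts of the strengths
$\gamma_i$. So our results do not decide whether a Toda system with three or more
prescribed strengths is solvable.
\end{remark}

\section{The solutions near a source}\label{source}

A \emph{frame} for $\nabla^\la$ is an invertible matrix function $\Phi_\la$ on
$\tilde X$ with $\Phi_\la^{-1}d\Phi_\la=A_\la$. Its monodromy is defined by
$\Phi_\la(\ell x)=\rho_\la(\ell)\Phi_\la(x)$. For $\la\in S^1$ we can take
$\Phi_\la$ with values in $K$. Put $\omega=\Psi-\Psi^\dag$ and
$g=\Phi_{-1}\Phi_1^{-1}$. Then
\begin{equation}\label{harm}
g^{-1}dg=-2\Phi_1\,\omega\,\Phi_1^{-1},\qquad |dg|^2=16|\psi|^2 .
\end{equation}
The differential equations in \er{cs} are equivalent to
\begin{equation}\label{real form}
F_A+\omega\wedge\omega=0,\qquad d_A\omega=0,\qquad d_A{*\omega}=0 .
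\end{equation}
The first two say that $A\pm\omega$ are flat, and the third says that
$g:\tilde X\to K$ is harmonic.

Estimates of the following kind are known for twisted harmonic maps \cite{CS}. We
include a proof, which follows the argument of \cite{SU} for removable
singularities. The letter $c$ denotes positive constants.

\begin{proposition}\label{decay}
Let $z$ be a coordinate centered at $p_j$. For each solution of \er{cs} there is
$\delta>0$ such that $|\psi|=O(|z|^{\delta-1})$. The holonomy of $A$ on the circle
$|z|=r$ approaches a conjugacy class $C_j$ as $r\to0$, and
$\rho_\la(\ell_j)\in C_j$ for all $\la\in S^1$.
\end{proposition}

\begin{proof}
We use the coordinate $w=\log z=t+i\vt$, in which $\Psi=\hat\psi\,dw$ with
$\hat\psi=z\psi$. A harmonic map into $K$ with small energy on a unit disc
satisfies $|dg|^2\leq c\int|dg|^2$ at the center \cite{SU}. Since the charge is
finite, $\hat\psi\to0$ uniformly as $t\to-\infty$.

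For $\la\in S^1$, the holonomies of $A$ and $A_\la$ on the circle $\{t\}\times S^1$
differ by at most $c\sup_\vt|\hat\psi|$. The conjugacy class of the second one does
not depend on $t$. Distinct conjugacy classes of $K$ are at positive distance, so
the assertions about the holonomy follow.

We have $g(w+2\pi i)=\rho_{-1}(\ell_j)\,g(w)\,\rho_1(\ell_j)^{-1}$, and the right
side is a fixed unitary operator applied to $g(w)$. Hence the frequencies in the
Fourier expansion of $g$ in $\vt$ lie in a finite union of translates of $\bz$. Let
$\kappa>0$ be the least absolute value of a nonzero element of this union, and put
$v=g_\vt$. With integrals over $0\leq\vt\leq2\pi$, we get
$\int|v_\vt|^2\geq\kappa^2\int|v|^2$. Differentiating the harmonic map equation
$\Delta g=g_tg^\dag g_t+g_\vt g^\dag g_\vt$ gives
$|\Delta v|\leq c(|dg||dv|+|dg|^2|v|)$. So $y(t)=\int|v|^2$ satisfies
$$
y''=2\int|dv|^2+2\operatorname{Re}\int\langle\Delta v,v\rangle
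\geq\int|dv|^2-c\sup_\vt|dg|^2\,y\geq\frac{\kappa^2}4\,y
$$
for $t$ near $-\infty$. As $y$ is bounded, $y=O(e^{\kappa t/2})$.

By \er{harm}, $|g_t|^2-|g_\vt|^2=-16\operatorname{Re}\tr\hat\psi^2$. The function
$\tr\hat\psi^2$ is holomorphic in $z$ and tends to $0$ at $z=0$, so its mean on
each circle is zero. Thus $\int|dg|^2=2y$. The small energy estimate now gives
$|\hat\psi|=O(e^{\kappa t/4})$.
\end{proof}

In particular, the monodromy loop is a continuous map $S^1\to\cm_K(\bC)$.

\section{Intertwiners that are rational in $\la$}\label{rational}

We first show that almost every parallel section belongs to a polynomial family.
Sections are always single-valued on $X^*$.

\begin{lemma}\label{poly}
Fix a solution of \er{cs}. For all but finitely many $\la_0\in S^1$, every
$\nabla^{\la_0}$-parallel section of $X^*\times\bc^n$ is the value at $\la_0$ of a
polynomial $s(\la)=\sum s_k\la^k$, with smooth coefficients, such that
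$\nabla^\la s(\la)=0$ for all $\la\in\bc^*$.
\end{lemma}

\begin{proof}
Let $\cv$ be the span of all the sections that are $\nabla^\la$-parallel for some
$\la\in S^1$. We claim that $\dim\cv<\infty$. Such a parallel section has constant
length and satisfies $D_zs=-\la^{-1}\psi s$ and $D_{\bar z}s=\la\psi^\dag s$.
Therefore every $s\in\cv$ is bounded and solves the elliptic equation
\begin{equation}\label{elliptic}
(D_zD_{\bar z}+D_{\bar z}D_z)s+(\psi\psi^\dag+\psi^\dag\psi)s=0 .
\end{equation}
This implies $\Delta|s|^2\geq-8|\psi|^2|s|^2$.

Near $p_j$, put $y(t)=\int_0^{2\pi}|s|^2d\vt$ and $Y=\sup_{t\leq t_0}y(t)<\infty$.
By Proposition \ref{decay}, $y''\geq-ce^{2\delta t}Y$ for $t\leq t_0$, with $c$
independent of $s$ and of $t_0$ near $-\infty$. So
$y+cYe^{2\delta t}/(4\delta^2)$ is convex and bounded on $(-\infty,t_0]$, and hence
nondecreasing. If we fix $t_0$ with $ce^{2\delta t_0}\leq2\delta^2$, then
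\begin{equation}\label{ends}
Y\leq2y(t_0).
\end{equation}
Let $X_0\subset X_1$ be the compact sets obtained by removing the regions $t<t_0$
and $t<t_0-1$ at all the sources. By \er{ends}, $\|s\|_{C^0(X_0)}$ is a norm on
$\cv$. Interior estimates for \er{elliptic}, together with \er{ends}, give
$$
\|s\|_{C^1(X_0)}\leq c\|s\|_{L^2(X_1)}\leq c'\|s\|_{C^0(X_0)}.
$$
So the unit ball of $\cv$ is totally bounded, which proves the claim.

Now $\la\nabla^\la=\Psi+\la d_A-\la^2\Psi^\dag$ maps $\cv$ into the fixed
finite-dimensional space $\Psi\cv+d_A\cv+\Psi^\dag\cv$. It is therefore a matrix
with polynomial entries. Its kernel over $\bc(\la)$ has a basis of polynomial
vectors, and this basis specializes to a basis of the kernel at all but finitely
many $\la_0$.
\end{proof}

We need the following theorem of Witt \cite{W}; see also \cite[Ch.~XI]{Lam}.

\begin{theorem}[\cite{W}]\label{witt}
Let $E$ be a finite extension of the field $\br(s)$ of real rational functions. An
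element of $E$ that is not negative in any ordering of $E$ is a sum of two squares.
\end{theorem}

When $E$ has no ordering, this applies to every element. We call a matrix function
\emph{rational} if it has the form $P(x,\la)/q(\la)$, where $P$ is a polynomial in
$\la$ with smooth coefficients on $X^*$ and $q$ is a scalar polynomial. For such a
function $G$, put $G^\star(x,\la)=G(x,1/\bar\la)^\dag$. On $S^1$ this is the usual
adjoint, and $A_\la^\star=-A_\la$.

\begin{proposition}\label{inner}
Suppose that two solutions satisfy condition {\rm(a)} of Theorem \ref{loop}. Then
there is a rational $T=P/q$, where $q$ has no zeros in $|\la|\leq1$, such that
\begin{equation}\label{intertwine}
T^\star T=I,\qquad dT+A'_\la T-TA_\la=0 .
\end{equation}
\end{proposition}

\begin{proof}
The connections $G\mapsto dG+A'_\la G-GA_\la$ on the bundle of matrices are flat
and have the form \er{family}, with matter field $G\mapsto\psi'G-G\psi$. So they
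define a solution of \er{cs} for $U(n^2)$. If
$\rho'_{\la_0}=k\rho_{\la_0}k^{-1}$, then $(\Phi'_{\la_0})^{-1}k\Phi_{\la_0}$ is an
invertible parallel section. By Lemma \ref{poly}, there is a polynomial parallel
section $G$ which is invertible at some $\la_0\in S^1$.

The matrix $H=G^\star G$ is a parallel endomorphism for $\nabla^\la$. Hence the
coefficients in $\det(\xi+H)=\sum_{j=0}^nh_j(\la)\xi^{n-j}$ do not depend on $x$.
They are nonnegative on $S^1$, and $h_n\neq0$. Let $E_0$ be the field of rational
functions of $\la$ that are real on $S^1$. Then $E_0=\br(s)$ with
$s=i(1+\la)/(1-\la)$, and each $h_j$ is a sum of squares in $E_0$.

Consider the commutative algebra $\cb=E_0[H]$ of rational matrix functions. By the
Cayley--Hamilton theorem,
\begin{equation}\label{CH}
\sum_{j=0}^nh_j\,(-H)^{n-j}=0 .
\end{equation}
So $\cb$ has finite dimension over $E_0$, and $H$ is invertible in $\cb$. All the
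elements of $\cb$ are parallel and are fixed by $\star$. They are Hermitian on
$S^1$ away from their poles, so $\cb$ has no nonzero nilpotent elements. Therefore
$\cb$ is a product of finite extensions of $E_0$. If $-H$ were positive in an
ordering of one of these fields, then the left side of \er{CH} would be positive.
So Theorem \ref{witt}, applied to each factor, gives
$$
H=R_1^2+R_2^2,\qquad R_1,R_2\in\cb .
$$
Then $R=R_1+iR_2$ satisfies $R^\star R=H$, and $R^{-1}=H^{-1}R^\star$ is rational
and parallel. Thus $T=GR^{-1}$ satisfies \er{intertwine}.

Write $T=P/q$. As $T$ is unitary on $S^1$, the polynomial $P$ vanishes for all $x$
at any zero of $q$ on $S^1$, so such zeros can be cancelled. A zero $a$ of $q$ with
$|a|<1$ is removed by multiplying $T$ by the scalar
\begin{equation}\label{blaschke}
b_a(\la)=\frac{\la-a}{1-\bar a\la},
\end{equation}
which preserves \er{intertwine}.
\end{proof}

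\section{Reduction of an intertwiner to B\"acklund transformations}
\label{reduction}

In this section and the next, $K=U(n)$. The following transformations come from
\cite{U}. The case $a=0$ is known as adding a uniton, and the case $a\neq0$ as
simple factor dressing.

\begin{definition}\label{backlund}
Let $|a|<1$, and let $F$ be a smooth subbundle of $X^*\times\bc^n$ which is
preserved by $aD_z+\psi$ and by $D_{\bar z}-a\psi^\dag$. Let $\Pi$ be the
orthogonal projection onto $F$, and put $B=b_a\Pi+\Pi^\perp$. The \emph{B\"acklund
transform} of $\nabla^\la$ is $B\circ\nabla^\la\circ B^{-1}$.
\end{definition}

We write matrices in blocks with respect to $F\oplus F^\perp$, and we let
$\alpha=\Pi^\perp D_z\Pi$ be the second fundamental form of $F$.

\begin{lemma}\label{one step}
The B\"acklund transform has the form \er{family}, with matter field
\begin{equation}\label{new psi}
\tilde\psi=\begin{pmatrix}\psi_{11}&-a\psi_{12}\\ \alpha&\psi_{22}\end{pmatrix},
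\end{equation}
and it has the same monodromy loop. If $a\neq0$, then $\tilde Q=Q$. If $a=0$ and
$\alpha\in L^2$, then $\tilde Q$ is finite and
$\tilde Q-Q\in\bz+\sum\bz\,\theta_{jl}$.
\end{lemma}

\begin{proof}
The conditions on $F$ say that $\psi_{21}=-a\alpha$ and
$\Pi^\perp D_{\bar z}\Pi=a\psi_{12}^\dag$. Therefore
$$
\Pi^\perp\nabla^\la\Pi=(\la-a)\big(\la^{-1}\alpha\,dz-\psi_{12}^\dag\,d\bar z\big).
$$
Conjugation by $B$ replaces the factor $\la-a$ by $1-\bar a\la$ and does not change
the diagonal blocks. Since $B^\star B=I$, the remaining block is minus the
$\star$-adjoint of this one. This gives the form \er{family} and the formula
\er{new psi}. For $\la\in S^1$, $B$ is a unitary gauge transformation, so the
monodromy loop is unchanged. From \er{new psi},
\begin{equation}\label{difference}
|\tilde\psi|^2-|\psi|^2=(1-|a|^2)\big(|\alpha|^2-|\psi_{12}|^2\big).
\end{equation}

Let $a\neq0$. Then $\alpha=-\psi_{21}/a$ is in $L^2$, and $D_{\bar z}\psi=0$ gives
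$\p_{\bar z}\tr(\Pi\psi)=a(|\psi_{12}|^2-|\alpha|^2)$. The integral of the left side
vanishes by Stokes' theorem and Proposition \ref{decay}. So $\tilde Q=Q$.

Let $a=0$ and $\alpha\in L^2$. By \er{cs}, the connection induced on $\det F$ has
curvature $(|\psi_{12}|^2-|\alpha|^2)\,dz\wedge d\bar z$, whose integral is
$2\pi i(\tilde Q-Q)$. So $e^{-2\pi i(\tilde Q-Q)}$ is the limit of the product of
the holonomies of $\det F$ on shrinking circles around the $p_j$. Proposition
\ref{decay} for the new solution gives $z\alpha\to0$. Hence the holonomy of $A$ on
these circles is asymptotically block diagonal, and every limit point of the
holonomy of $\det F$ at $p_j$ is a product of some of the $e^{2\pi i\theta_{jl}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loop}]
Lemma \ref{one step} shows that (c) implies (b) and the assertion on the charges.
Clearly (b) implies (a). Assume (a), and take $T$ from Proposition \ref{inner}. The
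number $d$ of zeros of $\det T(x,\cdot)$ in the unit disc is its winding number on
$S^1$, so it does not depend on $x$. We prove (c) by induction on $d$, splitting off
one Blaschke--Potapov factor at a time.

If $d=0$, then $T$ and $T^{-1}$ are holomorphic in $|\la|\leq1$. So
$T=(T^{-1})^\star$ is holomorphic on the whole $\la$-sphere. It is then independent
of $\la$, and it is a gauge transformation between the two solutions.

Let $d>0$. If $\det T(x,a)=0$ for some $x$ and some $a$ with $0<|a|<1$, let
$F=\ker T(\cdot,a)$. By \er{intertwine}, this is a nonzero $\nabla^a$-parallel
subbundle. Otherwise $T_0=T(\cdot,0)$ is singular everywhere, and we take $a=0$. The
lowest powers of $\la$ in \er{intertwine} give
$$
\psi'T_0=T_0\psi,\qquad D'_{\bar z}\circ T_0=T_0\circ D_{\bar z}.
$$
So $T_0$ is holomorphic for the holomorphic structures $D_{\bar z}$ and
$D'_{\bar z}$. Its kernel extends over the isolated points where the rank drops to
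a nonzero holomorphic subbundle $F$, which is preserved by $\psi$.

In both cases $F$ is as in Definition \ref{backlund}, and $T\Pi$ vanishes at
$\la=a$. Therefore $TB^{-1}$ is rational with the same denominator $q$. It satisfies
\er{intertwine} with $\nabla^\la$ replaced by its B\"acklund transform, and $d$ has
dropped by the rank of $F$. It remains to show that the transform has finite charge.
By Lemma \ref{one step}, we need only prove that $\alpha\in L^2$ when $a=0$.

Let $k$ be the generic rank of $T_0$. If $k=0$ then $\alpha=0$, so let $k\geq1$. Then
$\tau=\wedge^kT_0$ is a holomorphic section of a Hermitian bundle whose curvature is
$O(|\psi|^2+|\psi'|^2)$. It is bounded, because the operator norm of $T_0$ is at most
$1$ by the maximum principle. Where $\tau\neq0$,
$$
\p_z\p_{\bar z}\log|\tau|^2
=\frac{|(D_z\tau)^\perp|^2-\langle[D_z,D_{\bar z}]\tau,\tau\rangle}{|\tau|^2},
$$
with $\perp$ denoting the component orthogonal to $\tau$. Locally
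$\tau=\tau_1\otimes\tau_2$, where $\tau_1$ spans the top exterior power of the
annihilator of $F$. This annihilator has second fundamental form $-\alpha^t$, and so
$$
\frac{|(D_z\tau)^\perp|^2}{|\tau|^2}\geq
\frac{|(D_z\tau_1)^\perp|^2}{|\tau_1|^2}=|\alpha|^2 .
$$
By Proposition \ref{decay}, for suitable $c$ and $\delta$ the function
$v=\log|\tau|^2+c|z|^{2\delta}$ is subharmonic on a punctured disc around $p_j$, with
$\p_z\p_{\bar z}v\geq|\alpha|^2$. Since $v$ is bounded above, it extends to a
subharmonic function across $p_j$. Its Laplacian then has finite mass near $p_j$,
and so $\alpha\in L^2$.
\end{proof}

\section{Imposing constant monodromy for solutions}\label{constant}

Let $\ch=\bc^n[\la,\la^{-1}]$ with the inner product of $L^2(S^1)$, and let
$\ch_+=\bc^n[\la]$. We identify $\cp=\ch_+/\la^n\ch_+$ with the polynomials of degree
less than $n$. Let $\cl$ be the group of Laurent polynomial matrices $\eta(\la)$ with
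$\eta^\star\eta=I$; it acts unitarily on $\ch$. We use the following form of the
Iwasawa decomposition for loop groups.

\begin{lemma}[{\cite[\S8.3]{PS}}]\label{iwasawa}
Let $W\subset\ch$ be a subspace with $\la W\subset W$ and
$\la^r\ch_+\subset W\subset\la^{-r}\ch_+$ for some $r$. Then $W\ominus\la W$ has
dimension $n$. Any orthonormal basis of it forms the columns of some $\eta\in\cl$
with $W=\eta\ch_+$. The stabilizer of $\ch_+$ in $\cl$ is the group $U(n)$ of
constant loops.
\end{lemma}

The local frames $z^{\Theta_j}$ extend the flat bundle of $\rho$ to a holomorphic
bundle $V_\rho$ on $X$, and $\cR_\rho$ is the space of meromorphic sections of
$V_\rho$. So $\cR_\rho$ has dimension $n$ over $\bc(X)$, and linear independence over
$\bc(X)$ is the same as linear independence at a generic point.

\begin{definition}
A $\bc(X)$-subspace $\cw\subset\cR_\rho[\la]/(\la^n)$ is \emph{admissible} if it is
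preserved by $\la$ and by $\la\,d/d\zeta$. It is \emph{normalized} if, in addition,
the values at $\la=0$ of its elements, at all the points of $\tilde X$ where they are
finite, span $\bc^n$.
\end{definition}

The space \er{span} is the smallest admissible space containing the $f_a$. So the
admissible spaces are exactly the spaces \er{span}.

We now describe the Gram--Schmidt procedure in Theorem \ref{main}. For a basis
$w_1,\dots,w_k$ of an admissible $\cw$, put
$$
W(x)=\operatorname{span}\{w_1(x),\dots,w_k(x)\}+\la^n\ch_+ .
$$
This is defined for generic $x$, and it extends to a holomorphic map from $\tilde X$
to the Grassmannian of $k$-planes in $\cp$. It satisfies
\begin{equation}\label{model}
\la W\subset W,\quad\p_{\bar z}W\subset W,\quad\la\p_zW\subset W,\quad
W(\ell x)=\rho(\ell)W(x).
\end{equation}
The spaces $W\ominus\la W$ descend to a Hermitian bundle on $X^*$, which is smoothly
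trivial because $X^*$ is not compact. By Lemma \ref{iwasawa}, an orthonormal frame of
it is a smooth map $\Phi:\tilde X\to\cl$ with
\begin{equation}\label{Phi}
W=\Phi\ch_+,\qquad\Phi(\ell x)=\rho(\ell)\Phi(x).
\end{equation}
It is unique up to a gauge transformation.

\begin{proposition}\label{construct}
The form $\Phi^{-1}d\Phi$ is the form $A_\la$ of a solution of \er{cs}. This solution
has the constant monodromy loop $[\rho]$ and satisfies \er{formula}.
\end{proposition}

\begin{proof}
By \er{model}, $\Phi^{-1}\Phi_{\bar z}$ and $\la\Phi^{-1}\Phi_z$ are polynomials in
$\la$. Also $\Phi^{-1}\Phi_z=-(\Phi^{-1}\Phi_{\bar z})^\star$. So $\Phi^{-1}d\Phi$ has
the form \er{family}. It is flat, and by \er{Phi} it is defined on $X^*$ and has
monodromy $\rho$.

Let $\sigma=w_1\wedge\dots\wedge w_k$. Away from the zeros and poles of $\sigma$, the
function $\p_z\p_{\bar z}\log|\sigma|^2$ is the squared Hilbert--Schmidt norm of the
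second fundamental form $\p_z:W\to\ch/W$. For $v\in\ch_+$, this form sends $\Phi v$ to
the class of $\la^{-1}\Phi\psi v(0)$. Its squared norm is therefore $|\psi|^2$.

Near any $p\in X$, the components of $\sigma$ in an orthonormal eigenbasis of the
local monodromy are real powers of $z$ times meromorphic germs. So $\ord_p\sigma$ is
defined, and $r\p_r\log|\sigma|\to\ord_p\sigma$ as $r=|z|\to0$. Stokes' theorem now
shows that $Q$ is finite and equal to $-\sum_p\ord_p\sigma$. At the points of $X^*$ the
orders are integers. At $p_j$, the number $\exp(2\pi i\ord_{p_j}\sigma)$ is an
eigenvalue of $\rho(\ell_j)$ on $\wedge^k\cp$. As $\cp$ is a sum of $n$ copies of
$\bc^n$, we get $Q\in\cq(\bC)$.
\end{proof}

\begin{proposition}\label{all of them}
Every solution of \er{cs} with constant monodromy loop arises in this way from a pair
$(\rho,\cw)$ with $\cw$ normalized. Two such pairs give gauge equivalent solutions if
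and only if they differ by a constant matrix in $U(n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Laurent polynomial frame.} The flat connection $A_1$ with zero matter
field is a solution with the same monodromy loop. Let $T$ be the intertwiner from it
to the given solution, provided by Proposition \ref{inner}. Fix $x_0\in\tilde X$, and
normalize the frames by $\Phi_\la(x_0)=I$. By \er{intertwine},
$$
\Phi_\la(x)=T(x_0,\la)\,\Phi_1(x)\,T^\star(x,\la).
$$
The right side is rational in $\la$, and the orders of its poles are bounded
independently of $x$. The left side is holomorphic in $\la\in\bc^*$. So
$\Phi(x):=(\la\mapsto\Phi_\la(x))$ belongs to $\cl$, and its degrees are bounded on
$\tilde X$.

\emph{Step 2: making the monodromy independent of $\la$.} By Step 1, Lemma
\ref{iwasawa} applies to $W_+=\sum_{x\in\tilde X}\Phi(x)\ch_+$. Write $W_+=\eta\ch_+$
with $\eta\in\cl$ and $\eta(1)=I$. For each $\ell$, the loop
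$\rho_\la(\ell)=\Phi_\la(\ell x_0)$ belongs to $\cl$ and preserves $W_+$. Hence
$\eta^{-1}\rho_\la(\ell)\eta$ is constant, equal to $\rho(\ell):=\rho_1(\ell)$. We
replace $\Phi$ by $\eta^{-1}\Phi$ and put $W=\Phi\ch_+$. Then \er{model} holds, and for
some $r$,
\begin{equation}\label{normal}
\la^r\ch_+\subset W(x)\subset\ch_+,\qquad\sum_xW(x)=\ch_+ .
\end{equation}

\emph{Step 3: we may take $r=n-1$.} This is the argument of \cite{Se}. Let
$F_j(x)\subset\bc^n$ consist of the coefficients of $\la^j$ in the elements of
$W(x)\cap\la^j\ch_+$. Outside a discrete set the $F_j$ are holomorphic bundles, and
$F_j+\p_zF_j\subset F_{j+1}$ by \er{model}. If $F_j=F_{j+1}$, then $F_j$ is a constant
subspace containing $F_0$, so it is $\bc^n$ by \er{normal}. Since $F_0\neq0$, it
follows that $F_j=\bc^n$ for all $j\geq n-1$. By descending induction from $r$, we get
$\la^{n-1}\ch_+\subset W(x)$, first for generic $x$ and then for all $x$.

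\emph{Step 4: regular singularities.} We now regard $W/\la^n\ch_+$ as a holomorphic
subbundle of $V_\rho\otimes\bc[\la]/(\la^n)$ over $X^*$. On a punctured disc around
$p_j$, its top exterior power has a nowhere vanishing holomorphic section $\sigma$. As
in the previous proof, $\Delta\log|\sigma|^2=4|\psi|^2$. By Proposition \ref{decay},
the right side is in $L^{1+\varepsilon}$ for some $\varepsilon>0$, so its logarithmic
potential is bounded. Therefore
$$
\log|\sigma|=s\log|z|+\operatorname{Re}h+O(1),
$$
with $s\in\br$ and $h$ holomorphic on the punctured disc. The components of
$e^{-h}\sigma$ in the frame given by $z^{\Theta_j}$ are single-valued and grow at most
like a power of $1/|z|$, so they are meromorphic at $p_j$. (For a related extension
theorem see \cite[\S4]{LMN}.) Thus our subbundle extends holomorphically to $X$. Its
meromorphic sections form a space $\cw$, which is admissible by \er{model} and
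normalized by \er{normal}.

\emph{Step 5: uniqueness.} For a normalized $\cw$, the space $\sum_xW(x)$ is preserved
by $\la$, contains $\la^n\ch_+$, and maps onto $\ch_+/\la\ch_+$. So it equals $\ch_+$.
If two normalized pairs give the same solution, then their frames differ by left
multiplication by some $\eta\in\cl$ independent of $x$. This $\eta$ preserves $\ch_+$,
and so it lies in $U(n)$. The converse is clear.
\end{proof}

\section{The charges of the solutions}\label{charges}

We first show that the charges vary continuously when the monodromy can be deformed.

\begin{proposition}\label{interval}
Let $K$ be any compact connected group. If $\cm_K(\bC)$ is infinite, then the charges
of the solutions with sources $\bC$ contain an interval $[0,\varepsilon]$ with
$\varepsilon>0$.
\end{proposition}

\begin{proof}
The representations with $\rho(\ell_j)\in C_j$ form a semialgebraic set, which is a
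finite union of connected smooth manifolds \cite[\S2.9]{BCR}. One of these contains two
representations that are not conjugate. Join them by a smooth path $\rho^s$,
$0\leq s\leq1$.

This path defines a principal $K$-bundle over $X^*\times[0,1]$ with a flat connection
on each slice. We can write $\rho^s(\ell_j)=k_j(s)\rho^0(\ell_j)k_j(s)^{-1}$ with $k_j$
smooth and $k_j(0)=I$. So $k_j(s)$ identifies the flat bundles over a punctured disc
around $p_j$. By a partition of unity, choose a $K$-invariant lift of $\p/\p s$ that
generates these identifications near the $p_j$. Its flow identifies all the slices with
the one at $s=0$, which is trivial as $K$ is connected and $X^*$ is not compact. We get
a smooth family of flat $\mathfrak k$-valued forms $\Omega_s$, with monodromy $\rho^s$,
such that $\Omega_s=\Omega_0$ outside a fixed compact subset of $X^*$. Put
$$
E(s)=\inf\big\{\|g^{-1}dg+g^{-1}\Omega_sg-\Omega_0\|_{L^2(X^*)}\ \big|\
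g\in W^{1,2}_{\rm loc}(X^*,K)\big\}.
$$
Then $E(0)=0$ and $|E(s)-E(s')|\leq\|\Omega_s-\Omega_{s'}\|_{L^2}$, so $E$ is finite and
continuous.

A minimizing sequence is bounded in $W^{1,2}_{\rm loc}$. A subsequence converges weakly
and almost everywhere, and by lower semicontinuity the limit $g$ is a minimizer. Write
locally $\Omega_s=\phi_s^{-1}d\phi_s$ with $\phi_s$ in $K$. The square of the functional
is then the Dirichlet energy of $\phi_sg\phi_0^{-1}$. A local minimizer of the energy
from a surface to a compact manifold is smooth and harmonic, by Morrey's theorem
\cite{M}. Define $A$ and $\omega$ by
$$
A+\omega=\Omega_0,\qquad A-\omega=g^{-1}dg+g^{-1}\Omega_sg .
$$
They satisfy \er{real form}. So $A$ and the $(1,0)$-part $\Psi$ of $\omega$ solve \er{cs},
and $16\pi Q=E(s)^2$ by \er{harm}. Since $A_1=\Omega_0$, the sources are $\bC$ by
Proposition \ref{decay}. Finally $E(1)>0$, since otherwise the minimizer would be a gauge
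transformation from $\Omega_1$ to $\Omega_0$. The intermediate value theorem finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{decay}, a solution with sources $\bC$ has a continuous monodromy loop
in the Hausdorff space $\cm_K(\bC)$. This proves (i). If $\cm_K(\bC)$ is finite, the loop
is constant, and (ii) follows from Propositions \ref{construct} and \ref{all of them}.
Part (iii) follows from Proposition \ref{interval}, because $\cq(\bC)$ is discrete.
\end{proof}

Next we find the least charge. For a $\bc(X)$-subspace $F\subset\cR_\rho$, let $\sigma_F$
be the wedge product of a basis, and put
$$
Q(F)=-\sum_p\ord_p\sigma_F=\frac1\pi\int\p_z\p_{\bar z}\log|\sigma_F|^2\,dx ,
$$
where the integral omits the zeros and poles. This is minus the parabolic degree of $F$.
It is nonnegative, and it vanishes exactly when the subspace $F(x)\subset\bc^n$ is
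constant.

\begin{proposition}\label{least}
Let $K=U(n)$ with $n\geq2$. The least positive charge of a solution with constant
monodromy loop $[\rho]$ is the least positive value of $Q(F)$ for $F\subset\cR_\rho$.
\end{proposition}

\begin{proof}
The values $Q(F)$ lie in $\cq(\bC)$, and some are positive since $n\geq2$. So the least
positive value exists. The admissible space $F+\la\cR_\rho[\la]$ gives a solution with
charge $Q(F)$.

Now let $\cw$ be normalized, and let $F_j\subset\cR_\rho$ consist of the coefficients of
$\la^j$ in the elements of $\cw$ that are divisible by $\la^j$. Choose a basis of $\cw$
whose leading coefficients form bases of the $F_j$. The component of its wedge product
$\sigma$ of lowest total degree in $\la$ has length $\prod_j|\sigma_{F_j}|$. Hence
$\ord_p\sigma\leq\sum_j\ord_p\sigma_{F_j}$ for every $p$, and
$$
Q\geq\sum_jQ(F_j)\geq Q(F_0).
$$
If $F_0$ is constant, then $F_0=\cR_\rho$ because $\cw$ is normalized. In that case
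$W=\ch_+$ and $Q=0$. So $Q>0$ implies $Q(F_0)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
Since $\pi_1(\bc^*)=\bz$, the space $\cm_K(C_0,C_\infty)$ is a point if
$C_\infty=C_0^{-1}$ and is empty otherwise. Also $\cR_\rho=z^\Theta\bc(z)^n$. So the first
assertion follows from Theorem \ref{main}.

Let $\mu=\theta_j-\theta_l+m$ be the least positive number in the statement. The line
spanned by the vector with entries $z^{\theta_l}$ and $z^{\theta_j+m}$ in the places $l$
and $j$, and zeros elsewhere, has $Q(F)=\mu$. Conversely, let $F$ be nonconstant. After
multiplying by a rational function, we may assume that $\sigma_F$ has no zeros or poles in
$\bc^*$. Its Pl\"ucker coordinates $\sigma_I$ are then finite sums of real powers of $z$,
with exponents in $\sum_{i\in I}\theta_i+\bz$. The number $Q(F)$ is the largest of all these
exponents minus the smallest. Fix $I$ with $\sigma_I\neq0$. The ratios $\sigma_J/\sigma_I$,
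where $J$ is obtained from $I$ by replacing one index, are affine coordinates on the
Grassmannian, so one of them is nonconstant. Then $\sigma_I$ and $\sigma_J$ contain powers
with different exponents, and the difference lies in $\theta_{j'}-\theta_{l'}+\bz$ for some
$j'\neq l'$. Thus $Q(F)\geq\mu$, and Proposition \ref{least} applies.
\end{proof}

\appendix
\section{The example of $U(3)$ on the plane}

Here we show how a Toda solution sits among the other solutions with the same source. Let
$f=L\nu$ define a solution $(U_1,U_2)$ of the $A_2$ Toda system as in Theorem \ref{known}.
Then $f\in z^\Theta\bc(z)^3$ with $\Theta=\diag(\beta_0,\beta_1,\beta_2)$. For a rational
function $r(z)$, take the single generator $f_1=f+\la rf''$. The space \er{span} has the
basis
$$
f+\la rf'',\quad\la f,\quad\la f',\quad\la^2f,\quad\la^2f',\quad\la^2f'' .
$$
Since $\det(f,f',f'')=1$, the formula \er{formula} becomes
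$$
|\psi|^2=\p_z\p_{\bar z}\log\big(e^{-U_1-U_2}+|r|^2\big).
$$
Put $\gamma=\gamma_1+\gamma_2$. The function $e^{-U_1-U_2}$ is comparable to
$|z|^{-2\gamma}$ near $0$ and to $|z|^{2\gamma+8}$ near $\infty$. For $r=0$ we recover the
Toda solution, with $|\psi|^2=e^{u_1}+e^{u_2}$ and $Q=2\gamma+4$. For $r=z^m$ with an
integer $m\geq\gamma+4$, we get $Q=\gamma+m$.

For example, when $\gamma_1=0.1$ and $\gamma_2=0.2$, the Toda solutions have charge $4.6$,
and these other solutions have charges $5.3,\ 6.3,\dots$. By Corollary \ref{plane}, the
least positive charge with this source is $0.1$.

\section{The example of three sources}

Let $X^*=\bc\setminus\{0,1\}$ and $K=U(n)$ with $n\geq2$. Take $a_1,\dots,a_n$ and
$b_1,\dots,b_n$ in $S^1$ with $a_j\neq b_l$ for all $j,l$ and with $\prod a_j\neq\prod b_j$.
Let the classes $C_\infty$, $C_0$ and $C_1$ have the eigenvalues
$$
(a_1,\dots,a_n),\qquad(b_1^{-1},\dots,b_n^{-1}),\qquad
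\Big(1,\dots,1,\prod_j\frac{b_j}{a_j}\Big).
$$
By \cite[\S\S3--4]{BH}, up to conjugation there is exactly one complex representation with
these characteristic polynomials and with a complex reflection at $1$. It is the monodromy of
the hypergeometric equation for ${}_nF_{n-1}$, and it is unitarizable if and only if the
$a_j$ and the $b_j$ interlace on the circle.

So by Theorem \ref{main}, the equations \er{cs} have solutions with these sources if and
only if the interlacing holds. In that case, let $y$ be a column of independent solutions of
the hypergeometric equation, chosen to have unitary monodromy. Then $y,y',\dots,y^{(n-1)}$
is a basis of $\cR_\rho$, and all the solutions of \er{cs} come from generators
$$
f_a=\sum_{i=0}^{n-1}r_{ai}(z,\la)\,y^{(i)},\qquad r_{ai}\in\bc(z)[\la].
$$
The choice $f_1=y$ gives Toda solutions of the kind constructed in \cite{LNW2}.

For $n=2$, Step 3 in the proof of Proposition \ref{all of them} shows that a normalized
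space has the form $F+\la\cR_\rho$. Hence every solution has
$$
|\psi|^2=\frac{|h'|^2}{(1+|h|^2)^2}
$$
or $\psi=0$, where $h$ is the ratio of the two components of $r_0y+r_1y'$ for some rational
functions $r_0$ and $r_1$.

\end{document}
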